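# Optimal Convergence Rates for Viscous and Monotone Approximations of Hamilton–Jacobi Equations with Hamiltonians of Convexity Degeneracy

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study how fast the vanishing viscosity method and monotone schemes converge in the maximum norm when the Hamiltonian is merely convex and the initial data are merely Lipschitz. The variational solution formula places the initial datum between two explicit waves, and we smooth these waves instead of the solution. The results fall into three groups:

- (i) For every convex Hamiltonian, the worst viscous error is bounded from both sides by an explicit modulus of convexity degeneracy. The two bounds differ by at most a factor $\log\log(1/\varepsilon)$. They give necessary and sufficient conditions for each of the rates $o(\sqrt\varepsilon)$, $O(\varepsilon^\beta)$ with $\frac12<\beta<1$, and $O(\varepsilon|\log\varepsilon|)$, with the exact constant in the last case.
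- (ii) Every consistent monotone scheme obeys the same upper bound. The Crandall–Lions rate $\sqrt h$ thus becomes $h|\log h|$ for uniformly convex Hamiltonians and $h^{m/(2m-2)}$ for $|p|^m$, $m>2$. Both rates are attained by the Lax–Friedrichs scheme.
- (iii) For scalar conservation laws with degenerate convex flux and data in $L^\infty$, we obtain the optimal $L^p_{\rm loc}$ rate.

The viscous bound and the rate $h|\log h|$ are also extended to Hamiltonians that depend on the position.

*Keywords:* vanishing viscosity, monotone schemes, convexity degeneracy, Lax–Oleinik formula, optimal rates.

## 1. Introduction

Consider the Cauchy problem
$$
\varphi_t+H(\nabla\varphi)=0\quad\text{in }\mathbb R^d\times(0,\infty),\qquad \varphi|_{t=0}=g, \tag{1.1}
$$
and its viscous approximation
$$
\varphi^\varepsilon_t+H(\nabla\varphi^\varepsilon)=\frac\varepsilon2\Delta\varphi^\varepsilon,\qquad \varphi^\varepsilon|_{t=0}=g. \tag{1.2}
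$$
Here $g$ is Lipschitz, and the only assumption on $H:\mathbb R^d\to\mathbb R$ is convexity. The Hessian of $H$ may vanish to any order, and its graph may have flat pieces or corners.

Fleming [10] and Crandall–Lions [8] proved that $\varphi^\varepsilon-\varphi=O(\sqrt\varepsilon)$; see also Evans [9]. The heat equation shows that this rate cannot be improved in general. For uniformly convex $H$, Chaintron–Daudin [5, 6] and Cirant–Goffi [7] obtained the rate $\varepsilon|\log\varepsilon|$, which is optimal for quadratic $H$ (see [5, 17]). Cirant–Goffi also obtained rates $\varepsilon^\beta$, $\beta\in(\frac12,1)$, for superquadratic Hamiltonians of power type. More recent work includes [16, 21]. These results leave open what the optimal rate is for a given convex Hamiltonian, and which Hamiltonians have a given rate.

The numerical counterpart is older. Crandall–Lions [8] and Souganidis [19] proved the maximum-norm rate $\sqrt h$ for monotone schemes with mesh size $h$. Under uniform convexity, first-order estimates hold in weaker norms for semiconcave data (Nessyahu–Tadmor [15], Lin–Tadmor [13]). Zhao [20] obtained $h|\log h|$ for an upwind computation of distance functions. We know of no improvement of $\sqrt h$ in the maximum norm that covers all monotone schemes and all Lipschitz data.

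Our starting point is the work of Cao–Chen–Yang [4] on scalar conservation laws with degenerate convex flux. They represent the entropy solution by maximizing an explicit function of the state. They then read the maximizing property as an obstacle condition: the primitive of the initial datum must lie above an explicit function, whose shape records the degeneracy of the flux. They use this to classify characteristics and shocks, and they do not consider approximations.

We use the obstacle to estimate errors. It is the initial datum of a centered compression wave. By the comparison principle, a monotone approximation falls below the exact solution by no more than it does for this one wave. A centered rarefaction wave plays the same role on the other side. The problem is thereby reduced to two explicit functions, and this yields:

1. *Two-sided viscous bounds and the classification of rates, in §3.*
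2. *Error bounds for all monotone schemes, and their sharpness, in §4.*
3. *Optimal rates for entropy solutions with data in $L^\infty$, in §5.*

In §6 we allow $H$ to depend on $x$. Appendix A contains the properties of the modulus used throughout.

## 2. The Solution Formula and the Main Results

Fix $M>0$, put $K:=\{|p|\le M\}$, and let $g$ be $M$-Lipschitz. We use the following standard facts (see [8, 11]). Problems (1.1) and (1.2) have unique viscosity solutions that are $M$-Lipschitz in $x$. The function $\varphi^\varepsilon$ is a classical solution for $t>0$. The comparison principle holds among functions that are Lipschitz in $x$.

Constants $c,C>0$ never depend on $\varepsilon$, on $h$, or on the choice of the $M$-Lipschitz datum $g$.

### 2.1. The formula, the obstacle, and the modulus of degeneracy

Define
$$
L(v):=\max_{p\in K}\{p\cdot v-H(p)\},\qquad W(y,s):=\max_{p\in K}\{p\cdot y-sH(p)\}.
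$$
The function $L$ is convex and $M$-Lipschitz, and $H(p)=\sup_v\{p\cdot v-L(v)\}$ for $p\in K$. Moreover, $W$ is Lipschitz, $W(y,s)=sL(y/s)$ for $s>0$, and $W(y,0)=M|y|$.

The Hopf–Lax formula [1] states that $\varphi(x,t)=\inf_y\{g(y)+tH^*((x-y)/t)\}$, where $H^*$ is the convex conjugate of $H$. Since $L$ is the inf-convolution of $H^*$ with $M|\cdot|$ and $g$ is $M$-Lipschitz, this is the same as
$$
\varphi(x,t)=\inf_y\{g(y)+W(x-y,t)\}. \tag{2.1}
$$
Consequently, for all $(x,t)$ and all $y,y_0$,
$$
\varphi(x,t)-W(x-y,t)\le g(y)\le g(y_0)+W(y-y_0,0). \tag{2.2}
$$
The left side is the datum of a compression wave that focuses at $(x,t)$. The right side is the datum of a rarefaction wave centered at $y_0$. For $d=1$, the left inequality with equality at the foot of a characteristic is the criterion $\Phi(l;x_0,c)\ge F(l;t,c)$ of [4, §3.1].

We measure the degeneracy of $H$ by
$$
J(p,q):=H(p)+H(q)-2H\Big(\frac{p+q}2\Big),\qquad \omega(r):=\max_{p,q\in K}\{r|p-q|-J(p,q)\}.
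$$
Let $Z$ be a standard Gaussian vector in $\mathbb R^d$. For $\sigma>0$, set
$$
L_\sigma(v):=\mathbb E\,L(v+\sqrt\sigma Z),\qquad \ell_v(\sigma):=L_\sigma(v)-L(v),\qquad \rho(\sigma):=\sup_v\ell_v(\sigma).
$$

**Lemma 2.1.** *Let $r,\lambda,\sigma>0$.*

(i) *We have $\omega(r)=\max_{v,\,|z|\le r}\{L(v+z)+L(v-z)-2L(v)\}$. Moreover, $0<\omega(r)\le2Mr$ and $\omega(\lambda r)\le(1+\lambda)^2\omega(r)$.*

(ii) *There are $v\in\partial H(K)$ and a unit vector $e$, depending on $r$, such that every random vector $\xi$ of mean zero satisfies*
$$
\mathbb E\,L(v+\xi)-L(v)\ge\tfrac12\,\omega(r)\,\mathbb P(e\cdot\xi\ge r).
$$

(iii) *We have $\frac1{13}\,\omega(\sqrt\sigma)\le\rho(\sigma)\le(d+1)\,\omega(\sqrt\sigma)$.*

(iv) *The functions $\ell_v$ and $\rho$ are nonnegative and nondecreasing, and*
$$
\ell_v(\sigma)\le2\sigma\ell_v'(\sigma)=\sigma\Delta L_\sigma(v)\le3\rho(\sigma).
$$

The proof is in Appendix A.

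### 2.2. Main results

Let $\mathcal E(\varepsilon,t)$ be the supremum of $\|\varphi^\varepsilon(\cdot,t)-\varphi(\cdot,t)\|_\infty$ over all $M$-Lipschitz data. Put
$$
\mathcal R(\varepsilon,t):=\int_0^t\rho(\varepsilon/s)\,ds,\qquad g_t(y):=-W(-y,t).
$$

**Theorem 2.2 (Vanishing viscosity).** *For every convex $H$ and all $\varepsilon,t>0$,*
$$
\sup_{0<s\le t}s\Big(1+\frac14\log\frac ts\Big)\rho\Big(\frac\varepsilon s\Big)\ \le\ \mathcal E(\varepsilon,t)\ \le\ \mathcal R(\varepsilon,t). \tag{2.3}
$$
*The lower bound holds already for the single datum $g_t$. For $\varepsilon\le t$, the ratio of the two bounds is at most $C\log(2+\log(t/\varepsilon))$.*

**Corollary 2.3 (Classification of the rates).** *Fix $t>0$ and let $\varepsilon\to0$.*

(i) *$\mathcal E=o(\sqrt\varepsilon)$ if and only if $H$ is strictly convex on $K$. Otherwise $\mathcal E\asymp\sqrt\varepsilon$.*

(ii) *Let $m>2$ and $m':=m/(m-1)$. Then $\mathcal E=O(\varepsilon^{m'/2})$ if and only if, for some $c>0$,*
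$$
J(p,q)\ge c|p-q|^m\qquad\text{on }K\times K. \tag{2.4}
$$
*For $H(p)=|p|^m/m$, there is $\kappa=\kappa(m,d)\in(0,\infty)$ such that $\mathcal E\sim\kappa\,\varepsilon^{m'/2}t^{1-m'/2}$.*

(iii) *For every convex $H$,*
$$
\lim_{\varepsilon\to0}\frac{\mathcal E(\varepsilon,t)}{\varepsilon\log(1/\varepsilon)}=\frac12\|\Delta L\|_{L^\infty}\in(0,\infty].
$$
*The limit is finite if and only if (2.4) holds with $m=2$. If $H\in C^2$ and $D^2H>0$ on $K$, it equals $\frac12\max_K\operatorname{tr}\big((D^2H)^{-1}\big)$.*

We turn to schemes. Let $\mathcal G\subset\mathbb R^d$ be any grid, let $0<\tau\le h$, and let $U^0=g|_{\mathcal G}$ and $U^{k+1}=SU^k$. We assume:

- **(S1) Monotonicity.** If $U\le U'+a$ for a constant $a$, then $SU\le SU'+a$. This is required when each of $U,U'$ is an iterate $U^k$ or the restriction of an $M$-Lipschitz function.
- **(S2) Consistency.** For every $M$-Lipschitz $\psi\in C^{1,1}(\mathbb R^d)$,
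$$
|S\psi-\psi+\tau H(\nabla\psi)|\le C_0\,\tau h\,\|D^2\psi\|_\infty\qquad\text{on }\mathcal G.
$$

The monotone difference schemes of [8], with a locally Lipschitz numerical Hamiltonian, satisfy these conditions. The scheme itself need not be convex.

**Theorem 2.4 (Monotone schemes).** *For every convex $H$ and every $n\ge1$,*
$$
\sup_{\mathcal G}|U^n-\varphi(\cdot,n\tau)|\le C\big(h+\mathcal R(h,n\tau)\big).
$$
*On bounded time intervals, the error is therefore $O(h|\log h|)$ if (2.4) holds with $m=2$, and $O(h^{m'/2})$ if (2.4) holds with $m>2$.*

The Lax–Friedrichs scheme on $h\mathbb Z^d$ is
$$
SU(x)=\frac1{2d}\sum_{i=1}^d\big(U(x+he_i)+U(x-he_i)\big)-\tau H(D^0U(x)),
$$
where $D^0$ is the centered difference gradient. We take $\tau=\lambda h$, with $\lambda\le1$ fixed and so small that $\lambda\operatorname{Lip}(H)\le1/(2d)$ on $[-M-1,M+1]^d$.

**Theorem 2.5 (Sharpness).** *For the Lax–Friedrichs scheme with $g=g_1$, $n\tau=1$ and $h$ small,*
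$$
\varphi(0,1)-U^n(0)\ge c\,\omega(\sqrt h).
$$
*If $H\in C^2$ and $D^2H>0$ on $K$, then also $\varphi(0,1)-U^n(0)\ge c\,h\log(1/h)$.*

Finally, let $d=1$. As in [4], let $H=f\in C^2$, where $f''\ge0$ vanishes only on a null set. For $\|u_0\|_\infty\le M$, let $u$ be the entropy solution of $u_t+f(u)_x=0$ with datum $u_0$. Let $u^\varepsilon$ solve the same problem with right-hand side $\frac\varepsilon2u^\varepsilon_{xx}$.

**Theorem 2.6 (Entropy solutions).** *Suppose that (2.4) holds with $m=2+\alpha>2$. For every compact $Q\subset\mathbb R\times(0,\infty)$, every $1\le p\le2+\alpha$, and $\varepsilon\le1$,*
$$
\|u^\varepsilon-u\|_{L^p(Q)}\le C\varepsilon^{\frac1{2(1+\alpha)}}.
$$
*For $f(u)=|u|^{2+\alpha}/(2+\alpha)$, this rate is optimal over the class $\|u_0\|_\infty\le M$, even for $p=1$.*

**Relation to earlier results.** The order $\varepsilon|\log\varepsilon|$ under uniform convexity is due to [5, 6, 7]. Upper bounds of algebraic order for power-type Hamiltonians appear in [7], and we claim no priority for upper bounds in those special cases. To our knowledge, the following are new:

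- the two-sided estimate for arbitrary convex $H$;
- the converse implications in Corollary 2.3, and the exact constant for nonquadratic $H$;
- Theorems 2.4–2.6.

Theorem 2.6 may be compared with the rate $\frac12$ of Kuznetsov [12], which requires data of bounded variation; for its optimality for schemes, see Şabac [18].

Several tools come from elsewhere. Lemma 2.1(i) is a form of Lindenstrauss's duality formula [14]. Lemma 3.1 is the verification inequality of stochastic control [11]. Producing subsolutions by convolution is a standard device [2]. Comparison with a point source appears in [20]. The short-time regularity in §6 is of the kind used by Bernard [3].

**Remark 2.1.** If $\omega(\lambda r)\le C\lambda^q\omega(r)$ for all $\lambda\ge1$, $r>0$ and some $q<2$, then (2.3) gives $\mathcal E\asymp t\,\omega(\sqrt{\varepsilon/t})$. For a completely arbitrary convex $H$, we do not determine the order of $\mathcal E$ within the iterated logarithm of Theorem 2.2.

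## 3. Optimal Rates for the Vanishing Viscosity Limit

### 3.1. Two lemmas

Let $B$ be a standard Brownian motion in $\mathbb R^d$.

**Lemma 3.1.** *Let $\alpha$ be progressively measurable with $\mathbb E\int_0^t|\alpha_s|\,ds<\infty$, and put $X_s:=x-\int_0^s\alpha_r\,dr+\sqrt\varepsilon B_s$. Then*
$$
\varphi^\varepsilon(x,t)\le\mathbb E\Big[g(X_t)+\int_0^tL(\alpha_s)\,ds\Big].
$$

*Proof.* By Itô's formula, the drift of $\varphi^\varepsilon(X_s,t-s)$ is $H(\nabla\varphi^\varepsilon)-\alpha_s\cdot\nabla\varphi^\varepsilon$. This is at least $-L(\alpha_s)$, because $\nabla\varphi^\varepsilon\in K$. The stochastic integral has a bounded integrand. Take expectations and let $s\to t$. ∎

The smoothed wave is
$$
\Lambda(y,s):=s\,L_{\varepsilon/s}(y/s),\qquad s>0.
$$
It is smooth, and it is convex and $M$-Lipschitz in $y$.

**Lemma 3.2 (The smoothed wave).** *For $s>0$,*
$$
W\le\Lambda\le W+s\rho(\varepsilon/s), \tag{3.1}
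$$
$$
0\le\Lambda_s+H(\nabla\Lambda)+\frac\varepsilon2\Delta\Lambda\le\rho(\varepsilon/s), \tag{3.2}
$$
$$
\varepsilon|D^2\Lambda|\le\varepsilon\Delta\Lambda\le3\rho(\varepsilon/s). \tag{3.3}
$$
*In particular, $\Lambda$ extends continuously to $s=0$ with $\Lambda(y,0)=M|y|$.*

*Proof.* Put $v=y/s$ and $\sigma=\varepsilon/s$. Estimate (3.1) is the inequality $L\le L_\sigma\le L+\rho(\sigma)$. Continuity at $s=0$ follows from $s\rho(\varepsilon/s)\le C\sqrt{\varepsilon s}$. Since $\varepsilon\Delta\Lambda=\sigma\Delta L_\sigma(v)$, convexity and Lemma 2.1(iv) give (3.3).

Let $p:=\nabla\Lambda=\nabla L_\sigma(v)\in K$. From $\partial_\sigma L_\sigma=\frac12\Delta L_\sigma$ we get
$$
\Lambda_s=L_\sigma(v)-v\cdot p-\frac\sigma2\Delta L_\sigma(v).
$$
The last term cancels $\frac\varepsilon2\Delta\Lambda$ exactly. By convexity,
$$
v\cdot p-L_\sigma(v)=\sup_w\{w\cdot p-L_\sigma(w)\}\in[H(p)-\rho(\sigma),\,H(p)].
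$$
This proves (3.2). ∎

### 3.2. Proof of Theorem 2.2

The proof has four steps.

**1.** *The bound for $\varphi-\varphi^\varepsilon$.* Fix $(x,t)$ and define, for $0\le s\le t$,
$$
\psi(y,s):=\varphi(x,t)-\Lambda(x-y,t-s)-\int_0^s\rho\Big(\frac\varepsilon{t-r}\Big)dr.
$$
By (3.2), $\psi$ is a subsolution of the viscous equation for $s<t$. By (3.1) and the obstacle inequality in (2.2), $\psi(\cdot,0)\le g$. Hence $\psi\le\varphi^\varepsilon$. Letting $(y,s)\to(x,t)$ gives $\varphi(x,t)-\mathcal R(\varepsilon,t)\le\varphi^\varepsilon(x,t)$.

**2.** *The bound for $\varphi^\varepsilon-\varphi$.* Fix $y$, put $v=(x-y)/t$, and apply Lemma 3.1 with
$$
\alpha_s=v+\zeta_s,\qquad \zeta_s:=\sqrt\varepsilon\int_0^s\frac{dB_r}{t-r}. \tag{3.4}
$$
Then $X_s=x-sv+(t-s)\zeta_s$ is a Brownian bridge, and $X_t=y$. The vector $\zeta_s$ is centered Gaussian, with covariance a multiple of $I$ not exceeding $\frac\varepsilon{t-s}I$. Thus $\alpha$ is admissible, and
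$$
\varphi^\varepsilon(x,t)\le g(y)+tL(v)+\int_0^t\rho\Big(\frac\varepsilon{t-s}\Big)ds.
$$
Take the infimum over $y$ and use (2.1). With Step 1, this proves the upper bound in (2.3).

**3.** *The lower bound.* Take $g=g_t$ and $x=0$, so that $\varphi(0,t)=0$ by (2.1). Fix $v\in\mathbb R^d$ and $s_0\in(0,t]$, and put $\sigma_0=\varepsilon/s_0$ and $V_s:=-X_s/s$. Choose
$$
\alpha_s=v\quad(s<s_0),\qquad \alpha_s=V_s\quad(s\ge s_0).
$$
Then $V_{s_0}=v-\sqrt\varepsilon B_{s_0}/s_0$, and $dV_s=-\sqrt\varepsilon\,dB_s/s$ for $s\ge s_0$. Hence, for $s\ge s_0$, $V_s$ is Gaussian with mean $v$ and covariance $(2\sigma_0-\varepsilon/s)I$.

Since $g_t(X_t)=-tL(V_t)$, Lemma 3.1 and an integration by parts give
$$
\begin{aligned}
\varphi(0,t)-\varphi^\varepsilon(0,t)&\ge t\,\ell_v\Big(2\sigma_0-\frac\varepsilon t\Big)-\int_{s_0}^t\ell_v\Big(2\sigma_0-\frac\varepsilon s\Big)ds\\
&=s_0\,\ell_v(\sigma_0)+\int_{s_0}^t\frac\varepsilon s\,\ell_v'\Big(2\sigma_0-\frac\varepsilon s\Big)ds.
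\end{aligned} \tag{3.5}
$$
By Lemma 2.1(iv), $\ell_v'\ge\ell_v(\sigma_0)/(4\sigma_0)$ on $[\sigma_0,2\sigma_0]$. The right side of (3.5) is therefore at least
$$
s_0\,\ell_v(\sigma_0)\Big(1+\frac14\log\frac t{s_0}\Big).
$$
Take the supremum over $v$ and $s_0$.

**4.** *The ratio.* Let $a$ be the left side of (2.3), and let $\varepsilon\le t$. Then $a\ge\varepsilon\rho(1)$, so $\int_0^\varepsilon\rho(\varepsilon/s)\,ds\le C\varepsilon\le Ca$. Also,
$$
\int_\varepsilon^t\rho(\varepsilon/s)\,ds\le\int_\varepsilon^t\frac{a\,ds}{s(1+\frac14\log(t/s))}=4a\log\Big(1+\frac14\log\frac t\varepsilon\Big).
$$
Adding the two estimates completes the proof. ∎

### 3.3. Proof of Corollary 2.3

We use Lemma 2.1(iii) throughout, together with the case $s=t$ of (2.3), namely $\mathcal E\ge t\rho(\varepsilon/t)$.

**1.** If $H$ is strictly convex on $K$, compactness gives $\omega(r)=o(r)$ as $r\to0$. Since $\omega(r)\le2Mr$, dominated convergence gives $\mathcal R=o(\sqrt\varepsilon)$. Otherwise $J(p,q)=0$ for some $p\ne q$ in $K$. Then $\omega(r)\asymp r$, and both sides of (2.3) have order $\sqrt\varepsilon$. This proves (i).

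**2.** Let $m\ge2$. If (2.4) holds, then $\omega(r)\le\sup_{a\ge0}(ra-ca^m)=Cr^{m'}$. Conversely, suppose that $\omega(r)\le Cr^{m'}$ for small $r$. The same bound then holds for all $r$, since $\omega(r)\le2Mr$. Therefore
$$
J(p,q)\ge\sup_r\big(r|p-q|-Cr^{m'}\big)=c|p-q|^m.
$$
For $m>2$ the function $s^{-m'/2}$ is integrable at $0$, so (2.3) gives the equivalence in (ii).

Now let $H=|p|^m/m$, and write $\mathcal E_M$ to show the dependence on $M$. Put $a=\varepsilon^{m'/2}t^{1-m'/2}$. The scaling $\varphi\mapsto a^{-1}\varphi(\sqrt{\varepsilon t}\,x,ts)$ yields
$$
\mathcal E_M(\varepsilon,t)=a\,\mathcal E_{M'}(1,1),\qquad M'=M(t/\varepsilon)^{(m'-1)/2}\to\infty.
$$
The quantity $\mathcal E_{M'}(1,1)$ is positive and nondecreasing in $M'$. It is bounded, because Clarkson's inequality gives (2.4) with $c$ independent of $M'$. Its limit is $\kappa$.

**3.** Let $\Theta:=\sup_{\sigma,v}\Delta L_\sigma(v)=\|\Delta L\|_{L^\infty}$. This is $\infty$ if the measure $\Delta L$ is not a bounded function. Since $\rho(\sigma)\le\min\{\Theta\sigma/2,\,C\sqrt\sigma\}$, we have
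$$
\mathcal R\le\frac\Theta2\,\varepsilon\log\frac t\varepsilon+C\varepsilon\qquad(\varepsilon\le t).
$$
For the reverse bound, fix $v$ and $\sigma_0$, and take $s_0=\varepsilon/\sigma_0$ in (3.5). The integral there equals
$$
\varepsilon\int_{\varepsilon/t}^{\sigma_0}\ell_v'(2\sigma_0-\theta)\,\frac{d\theta}\theta=\big(\ell_v'(2\sigma_0)+o(1)\big)\,\varepsilon\log\frac1\varepsilon.
$$
The supremum of $\ell_v'(2\sigma_0)$ is $\Theta/2$, which proves the limit in (iii). It is positive because $\rho>0$. By Lemma 2.1(iv), it is finite if and only if $\rho(\sigma)\le C\sigma$. By Step 2, this is (2.4) with $m=2$.

Finally, let $H\in C^2$ with $D^2H>0$ on $K$. On $\nabla H(\operatorname{int}K)$ we have $D^2L=(D^2H)^{-1}$. For arbitrary $v$, with $p=\nabla L(v)$, the vector $v-\nabla H(p)$ lies in the normal cone of $K$ at $p$. Hence, for two such pairs,
$$
(v-\tilde v)\cdot(p-\tilde p)\ge\big(\nabla H(p)-\nabla H(\tilde p)\big)\cdot(p-\tilde p).
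$$
Wherever $N=D^2L(v)$ exists, this gives $N\ge N\,D^2H(p)\,N$, and so $N\le(D^2H(p))^{-1}$. This identifies $\Theta$. ∎

## 4. Convergence Rates for Monotone Schemes

### 4.1. Proof of Theorem 2.4

**Lemma 4.1 (One time step).** *Let $\psi$ be Lipschitz on $\mathbb R^d\times[0,\tau]$, and $M$-Lipschitz and $C^{1,1}$ in $y$. Suppose that*
$$
h|D^2\psi|\le\beta,\qquad|\psi_s+H(\nabla\psi)|\le\beta\qquad\text{a.e.}
$$
*Then $|S\psi(\cdot,0)-\psi(\cdot,\tau)|\le C\tau\beta$ on $\mathcal G$.*

*Proof.* Fix $s\le\tau$ and put $\theta:=\psi(\cdot,s)-\psi(\cdot,0)$. For a unit vector $e$, the values of $H(\nabla\psi)$ at $y$ and $y+he$ differ by at most $C\beta$. Integrating in time gives $|\theta(y+he)-\theta(y)|\le C\tau\beta$. Since $h|D^2\theta|\le2\beta$ and $\tau\le h$, Taylor's formula yields $|\nabla\theta|\le C\beta$. It follows that
$$
\big|\psi(\cdot,\tau)-\psi(\cdot,0)+\tau H(\nabla\psi(\cdot,0))\big|\le C\tau\beta.
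$$
Combine this with (S2). ∎

Take $\varepsilon=h$ in Lemma 3.2, and let $t=n\tau$. Fix $x\in\mathcal G$ and $y_0\in\mathbb R^d$, and define
$$
\psi^+(y,s):=g(y_0)+\Lambda(y-y_0,h+s),\qquad \psi^-(y,s):=\varphi(x,t)-\Lambda(x-y,h+t-s).
$$

**1.** By (2.2), (3.1) and the Lipschitz continuity of $W$,
$$
\psi^-(\cdot,0)-Ch\le g\le\psi^+(\cdot,0)+Ch.
$$

**2.** By (3.2)–(3.3), Lemma 4.1 applies to $\psi^+$ on $[k\tau,(k+1)\tau]$ with $\beta_k:=3\rho(h/(h+k\tau))$. It applies to $\psi^-$ on the same interval with $\beta_{n-1-k}$. Since $\tau\le h$ and $\rho$ is nondecreasing, $\sum_{k<n}\tau\beta_k\le3\mathcal R(h,t)$. Induction with (S1) therefore gives
$$
\psi^-(\cdot,t)-C\big(h+\mathcal R(h,t)\big)\le U^n\le\psi^+(\cdot,t)+C\big(h+\mathcal R(h,t)\big).
$$

**3.** By (3.1), $\psi^-(x,t)\ge\varphi(x,t)-Ch$. Moreover, $(t+h)\rho(h/(t+h))\le\mathcal R(h,t)+h\rho(1)$, so that
$$
\psi^+(x,t)\le g(y_0)+W(x-y_0,t)+\mathcal R(h,t)+Ch.
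$$
Take the infimum over $y_0$ and use (2.1). The explicit rates follow from $\rho(\sigma)\le C\min\{\sigma^{m'/2},\sqrt\sigma\}$. ∎

### 4.2. Proof of Theorem 2.5

**1.** *A discrete form of Lemma 3.1.* For $\alpha\in\partial H(K)$ we have $L(\alpha)=H^*(\alpha)$. Hence $H(p)\ge p\cdot\alpha-L(\alpha)$ for all $p\in\mathbb R^d$, and
$$
SU(x)\le\mathbb E\,U(x-\xi)+\tau L(\alpha),\qquad\text{where}\quad\mathbb P(\xi=\pm he_i)=\frac1{2d}\pm\frac{\lambda\alpha_i}2.
$$
Each of these probabilities is at least $1/(4d)$. Thus $\mathbb E\xi=\tau\alpha$, and $e\cdot\xi$ has variance at least $h^2/(2d)$ for every unit vector $e$.

Let $\alpha_k\in\partial H(K)$ depend on $\xi_1,\dots,\xi_k$. Draw $\xi_{k+1}$ with the parameter $\alpha_k$, and put $Y_k=\xi_1+\dots+\xi_k$. For $g=g_1$ we have $\varphi(0,1)=0$, so iteration gives
$$
\varphi(0,1)-U^n(0)\ge\mathbb E\Big[W(Y_n,1)-\tau\sum_{k<n}L(\alpha_k)\Big]. \tag{4.1}
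$$

**2.** *The first bound.* Take $v$ and $e$ from Lemma 2.1(ii) with $r=\sqrt h$, and set $\alpha_k\equiv v$. The variable $e\cdot(Y_n-v)$ is a sum of $n$ independent centered terms of size $O(h)$. Its variance is at least $h/(2d\lambda)$. By the Berry–Esseen theorem, it exceeds $\sqrt h$ with probability at least $c$ when $h$ is small. The right side of (4.1) is $\mathbb E\,L(Y_n)-L(v)\ge c\,\omega(\sqrt h)$.

**3.** *The logarithmic bound.* Choose a closed ball $B(v_0,2r_0)\subset\nabla H(\operatorname{int}K)$. On this ball $D^2L\ge cI$. For a large fixed integer $k_0$, set
$$
V_k:=\frac{Y_k+k_0\tau v_0}{(k+k_0)\tau},\qquad N:=\min\{k:|V_k-v_0|>r_0\},\qquad \alpha_k:=V_{k\wedge N}.
$$
For $k<N$, the increment
$$
V_{k+1}-V_k=\frac{\xi_{k+1}-\tau V_k}{(k+1+k_0)\tau}
$$
has conditional mean zero and is bounded by $C/(k+1+k_0)$. If $k_0$ is large, all $\alpha_k$ therefore lie in $B(v_0,2r_0)$. Doob's inequality also gives $\mathbb P(N>n)\ge\frac12$.

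Put $Q_k:=(k+k_0)\tau L(V_k)-\tau\sum_{j<k}L(\alpha_j)$. On $\{k<N\}$, the conditional mean of $Q_{k+1}-Q_k$ equals
$$
(k+1+k_0)\,\tau\,\mathbb E\big[L(V_{k+1})-L(V_k)\,\big|\,\xi_1,\dots,\xi_k\big]\ge\frac{ch}{k+1+k_0}.
$$
On $\{N<n\}$, the conditional mean of $V_n$ given the first $N$ steps is $V_N$. Jensen's inequality then shows that $Q_n-Q_N$ has nonnegative conditional mean. Since $Q_0=O(h)$, we obtain $\mathbb E\,Q_n\ge ch\log n-Ch$.

Because $W$ is Lipschitz, $Q_n$ differs from the random variable in (4.1) by $O(h)$. This proves the second bound. ∎

## 5. Convergence Rates for Entropy Solutions with Initial Data in $L^\infty$

*Proof of Theorem 2.6.* Let $g(x)=\int_0^xu_0$, so that $u=\varphi_x$ and $u^\varepsilon=\varphi^\varepsilon_x$. We use the one-sided inequality of [4, §2.1]: under our assumptions on $f$,
$$
f'(u(x_2,t))-f'(u(x_1,t))\le\frac{x_2-x_1}t\qquad\text{for }x_1<x_2.
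$$
It shows that $f'(u(\cdot,t))$ has bounded variation on bounded intervals, uniformly for $t$ bounded away from $0$.

**1.** Put $w=\varphi^\varepsilon-\varphi$ and $\mathcal D:=f(u^\varepsilon)-f(u)-f'(u)(u^\varepsilon-u)$. By convexity and (2.4),
$$
\mathcal D\ge J(u,u^\varepsilon)\ge c|u^\varepsilon-u|^m.
$$
Subtracting the equations for $\varphi^\varepsilon$ and $\varphi$ gives, almost everywhere,
$$
\mathcal D=-w_t-f'(u)w_x+\frac\varepsilon2u^\varepsilon_x.
$$
Multiply by a smooth cutoff $\chi\ge0$ that equals $1$ on $Q$ and has compact support in $\{t>0\}$. Integration by parts and Theorem 2.2 yield
$$
\iint\chi\mathcal D\le C\Big(\sup_{\operatorname{supp}\chi}|w|+\varepsilon\Big)\le C\varepsilon^{m'/2}.
$$
Since $m'/(2m)=1/(2(1+\alpha))$, the estimate follows for $p=m$. Hölder's inequality gives it for $p<m$.

**2.** Let $f=|u|^m/m$. Take $u_0(x)=a\sin(x/\sqrt\varepsilon)$ with $a=\varepsilon^{1/(2(m-1))}$. By scaling,
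$$
u(x,t)=a\,\bar u(x/\sqrt\varepsilon,t),\qquad u^\varepsilon(x,t)=a\,\bar u^1(x/\sqrt\varepsilon,t).
$$
Here $\bar u$ and $\bar u^1$ are the periodic solutions with datum $\sin x$, for $\varepsilon=0$ and $\varepsilon=1$ respectively.

Suppose that $\bar u=\bar u^1$ for $1<t<2$. Then $\bar u^1_{xx}=0$ there, and periodicity and zero mean force $\bar u=0$. But (2.1) with $g=-\cos$ gives $\varphi(0,t)=-1<\varphi(\pi,t)$, a contradiction. Hence $\|u^\varepsilon-u\|_{L^1([0,1]\times[1,2])}\ge ca$ for small $\varepsilon$. ∎

## 6. Extension to Hamiltonians Depending on the Position

Let $H\in C^2(\mathbb R^d\times\mathbb R^d)$ be convex in $p$. Assume that $H$ and its derivatives up to order two are bounded on $\mathbb R^d\times\{|p|\le R\}$ for every $R$. Let $\varphi$ and $\varphi^\varepsilon$ solve (1.1) and (1.2), with $H(x,p)$ in place of $H(p)$, on $[0,T]$. Suppose that they are $M_0$-Lipschitz in $x$, uniformly in $\varepsilon$.

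Put $M=M_0+1$. Let $\omega$ now denote the supremum over $x$ of the moduli of $H(x,\cdot)$ on $K$. The bounds on $\omega$ in Lemma 2.1(i) remain valid.

**Theorem 6.1.** (i) *For $\varepsilon\le1$,*
$$
\|\varphi^\varepsilon-\varphi\|_{L^\infty(\mathbb R^d\times[0,T])}\le C\int_0^T\omega\big(\sqrt{\varepsilon/s}\big)\,ds.
$$

(ii) *Suppose that $D_p^2H\ge cI$ on $\mathbb R^d\times K$. Let $S$ satisfy (S1), and let it satisfy (S2) with $H(y,\nabla\psi)$ and $1+\|D^2\psi\|_\infty$ in place of $H(\nabla\psi)$ and $\|D^2\psi\|_\infty$. Then, for small $h$ and $n\tau\le T$,*
$$
\sup_{\mathcal G}|U^n-\varphi(\cdot,n\tau)|\le Ch\log(1/h).
$$

*Proof.* **1.** *Two Lagrangians.* Replace $H$ by $\chi(p)H+\Psi(p)$. Here $\chi$ is a smooth compactly supported cutoff that equals $1$ for $|p|\le M+1$. The function $\Psi$ is a large multiple of a smooth convex function that vanishes on $K$, has a bounded Hessian, and is uniformly convex for $|p|\ge M+1$.

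The solutions are unchanged. The new $H$ is convex in $p$, the derivative $H_x$ is bounded, and the full Hessian is bounded by some $A$.

Let $\widetilde L(x,\cdot)$ be the conjugate of $H(x,\cdot)$, and let $L(x,v):=\max_{p\in K}\{p\cdot v-H(x,p)\}$. Write $\delta^2$ for the centered second difference with increment $(\xi,z)$ in $(x,v)$. Then
$$
\delta^2L\le\omega(|z|+C|\xi|)+C|\xi|^2,\qquad \delta^2\widetilde L\ge\frac{|z|^2}A-A|\xi|^2. \tag{6.1}
$$
For the first inequality, take the maximizers $p_\pm$ at $(x\pm\xi,v\pm z)$, and test $L(x,v)$ with their midpoint. Then use
$$
H(x+\xi,p_+)+H(x-\xi,p_-)\ge H(x,p_+)+H(x,p_-)-C|\xi||p_+-p_-|-C|\xi|^2.
$$
For the second, take the maximizer $p$ at $(x,v)$ and test the other two terms with $p\pm z/A$.

A viscosity solution that stays $M$-Lipschitz is given by the Lax–Oleinik minimization of the action with either Lagrangian. For $\widetilde L$ this is classical [11]. For $L$ it follows from $L\le\widetilde L$ and the inequality $\varphi_t+v\cdot\nabla\varphi\le L(x,v)$, which holds a.e. for every $v$.

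**2.** *The two waves.* For fixed $x$ and $y_0$, define
$$
\begin{aligned}
W^-(y,s)&:=\inf_{\eta(0)=y}\Big\{\int_0^s\widetilde L(\eta,\dot\eta)\,dr+M_0|\eta(s)-x|\Big\},\\
W^+(y,s)&:=\inf_{\eta(s)=y}\Big\{M_0|\eta(0)-y_0|+\int_0^s\widetilde L(\eta,\dot\eta)\,dr\Big\}.
\end{aligned}
$$
These functions solve $W^\pm_s+H(y,\pm\nabla W^\pm)=0$ with conical data. Their Lipschitz constants in $y$ are at most $M_0+s\|H_x\|_\infty$. Choose $T_0\le\min\{1,1/(2A)\}$ with $T_0\|H_x\|_\infty\le1$.

For $s\le T_0$, we may replace $\widetilde L$ by $L$ in both definitions. For $s\le t$, dynamic programming and the Lipschitz bound on $\varphi$ give the analogues of (2.1) and (2.2):
$$
\varphi(x,t)=\inf_{y_0}\{\varphi(y_0,t-s)+W^+(x,s)\},\qquad \varphi(y,t-s)\ge\varphi(x,t)-W^-(y,s). \tag{6.2}
$$

We claim that, for $s\le T_0$,
$$
-C|z|^2\le W^\pm(y+z,s)+W^\pm(y-z,s)-2W^\pm(y,s)\le Cs\,\omega(|z|/s)+C|z|^2. \tag{6.3}
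$$
For the upper bound, take an almost minimizing curve for $L$. Add to it, and subtract from it, the affine function that equals $z$ at the prescribed end and $0$ at the other end. Then apply (6.1).

For the lower bound, take almost minimizing curves for $\widetilde L$ at $y\pm z$, and use their average as a competitor at $y$. Their half-difference $\gamma$ satisfies $|\gamma|^2\le2|z|^2+2s\int_0^s|\dot\gamma|^2$. Hence
$$
\int_0^s\Big(\frac{|\dot\gamma|^2}A-A|\gamma|^2\Big)dr\ge-2As|z|^2.
$$
The conical term is convex, so (6.1) gives the claim.

**3.** *Proof of (i).* Lemma 3.1 holds with $L(X_s,\alpha_s)$ in place of $L(\alpha_s)$. Add the process $\zeta_s$ of (3.4) to an almost optimal deterministic control. The path changes by $(t-s)\zeta_s$, and its endpoint does not change. The law of $\zeta_s$ is symmetric, so (6.1) bounds the extra expected cost per unit time by $C\omega(\sqrt{\varepsilon/(t-s)})+C\varepsilon$. This gives the required bound for $\varphi^\varepsilon-\varphi$. Here and below we use $\varepsilon\le C\int_0^T\omega(\sqrt{\varepsilon/s})\,ds$, which follows from Lemma 2.1(i).

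For the other side, put $\Lambda(y,s):=\mathbb E\,W^-(y+\sqrt{\varepsilon s}\,Z,s)$ for $s\le T_0$. The quantity $\varepsilon\Delta\Lambda$ is the expectation of the second difference in (6.3), taken with $z=\sqrt{\varepsilon s}\,Z$ and multiplied by $(|Z|^2-d)/(2s)$. Therefore
$$
\Lambda\ge W^--C\varepsilon,\qquad \varepsilon|\Delta\Lambda|\le C\omega\big(\sqrt{\varepsilon/s}\big)+C\varepsilon.
$$
For each $v$, we have $W^-_s-v\cdot\nabla W^-\le L(y,v)$ a.e. Convolve this inequality with the Gaussian, use (6.1), and take the supremum over $v$. The result is
$$
\Lambda_s+H(y,-\nabla\Lambda)+\frac\varepsilon2\Delta\Lambda\le\varepsilon\Delta\Lambda+C\omega\big(\sqrt{\varepsilon s}\big)+C\varepsilon\le C\omega\big(\sqrt{\varepsilon/s}\big)+C\varepsilon.
$$
We can now repeat Step 1 of §3.2, with the obstacle inequality in (6.2). On each time interval of length at most $T_0$, the quantity $\sup_x(\varphi-\varphi^\varepsilon)$ increases by at most $C\int_0^T\omega(\sqrt{\varepsilon/s})\,ds$. Summing over finitely many intervals proves (i).

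**4.** *Proof of (ii).* Now $\omega(r)\le Cr^2$. By (6.3), the functions $W^\pm$ are $C^{1,1}$ in $y$ with $|D^2W^\pm|\le C/s$, so no smoothing is needed. They are also uniformly Lipschitz in $s$. The proof of Lemma 4.1 applies with $C\tau(\beta+h)$ in the conclusion.

Divide $[0,n\tau]$ into boundedly many intervals $[t_0,t_1]$ of length at most $T_0/2$, with endpoints in $\tau\mathbb Z$. On each interval, repeat §4.1 with
$$
\psi^+=\varphi(y_0,t_0)+W^+(y,h+s-t_0),\qquad \psi^-=\varphi(x,t_1)-W^-(y,h+t_1-s).
$$
Both solve the equation a.e. We use (6.2) in place of (2.1)–(2.2), and $\beta_k=Ch/(h+k\tau)$. The error increases on each interval by at most
$$
Ch+C\sum_k\tau\beta_k\le Ch\log(1/h).
$$
This proves (ii). ∎

## Appendix A. Properties of the Modulus of Convexity Degeneracy

*Proof of Lemma 2.1.* **1.** Let $p,q\in K$ be maximizers in the definitions of $L(v+z)$ and $L(v-z)$. Testing $L(v)$ with $\bar p=(p+q)/2$ gives
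$$
L(v+z)+L(v-z)-2L(v)\le z\cdot(p-q)-J(p,q).
$$
Conversely, given $p,q\in K$, choose $v\in\partial H(\bar p)$. Then $L(v)=\bar p\cdot v-H(\bar p)$, and the reverse inequality holds for every $z$. This proves the formula in (i), with the maximum attained at some $v\in\partial H(K)$.

Since $J\ge0$, we have $\omega(r)\le2Mr$. Taking $p$ and $q$ symmetric about an interior point of $K$ at which $H$ is differentiable shows that $\omega(r)>0$. A second difference with step $nz$ is a sum of $n^2$ second differences with step $z$. Hence $\omega(nr)\le n^2\omega(r)$, and the last bound in (i) follows with $n=\lceil\lambda\rceil$.

**2.** Take the maximizing $v$ and $z$ from Step 1. Let $F$ be $L(v+\cdot)$ minus a supporting affine function at $0$. Then $F\ge0$, $F(0)=0$, and $F(z)+F(-z)=\omega(r)$. We may assume that $F(z)\ge\omega(r)/2$.

A subgradient of $F$ at $z$ is nonzero; let $e$ be its direction. Since $|z|\le r$, convexity gives $F(\xi)\ge F(z)$ whenever $e\cdot\xi\ge r$. Taking expectations proves (ii).

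**3.** The lower bound in (iii) follows from (ii) and $\mathbb P(Z_1\ge1)>2/13$. For the upper bound, the symmetry of $Z$ and (i) give
$$
\ell_v(\sigma)\le\tfrac12\,\mathbb E\,\omega(\sqrt\sigma|Z|)\le\tfrac12\,\mathbb E(1+|Z|)^2\,\omega(\sqrt\sigma)\le(d+1)\,\omega(\sqrt\sigma).
$$

**4.** The function $k(r):=\ell_v(r^2)=\mathbb E\,L(v+rZ)-L(v)$ is convex and nonnegative, with $k(0)=0$. It is therefore nondecreasing, and
$$
k(r)\le rk'(r)\le k(2r)-k(r).
$$
For $\sigma=r^2$, we have $rk'(r)=2\sigma\ell_v'(\sigma)=\sigma\Delta L_\sigma(v)$. Finally, $L_{(j+1)\sigma}-L_{j\sigma}$ is a Gaussian average of $L_\sigma-L$, so it is at most $\rho(\sigma)$. Summing over $j=1,2,3$ gives $k(2r)-k(r)\le3\rho(\sigma)$. This proves (iv). ∎
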